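\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hf}{\tfrac12}
\newcommand{\e}{\varepsilon}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}

\begin{document}
\title{The unitary dual of $Sp(n,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible unitary representations of $Sp(n,2)$ for all $n\ge 2$. The answer is an explicit list of Langlands parameters. We obtain it by cutting a parameter into fundamental pieces, and showing that the non-unitarity of a piece is always visible on a $K$-type small enough to survive cohomological induction.
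\end{abstract}
\maketitle

\section{Introduction}
The unitarity of any one irreducible representation of a real reductive group can be decided by the algorithm of \cite{ALTV}. A description of the whole unitary dual is known for few infinite families of groups. In real rank two there are three such families: $SO(n,2)$, $SU(n,2)$ and $Sp(n,2)$. A classification for the first was announced by Angelopoulos \cite{An81}. The second was taken up by Knapp and Speh \cite{KS82,KS83} and completed by Wong and Zhang \cite{WZ24}. This paper settles the third.

\medskip
Parts of the answer are known. Baldoni-Silva \cite{Ba81} determined the unitary dual of $Sp(n,1)$. Baldoni-Silva and Knapp treated the representations attached to maximal parabolic subgroups \cite{BK86}, and in rank two they found necessary conditions \cite{BK89a} and constructed some unitary representations \cite{BK89b}. Spherical representations in small real rank were studied by Bang-Jensen \cite{BJ90}, and we claim no novelty for the spherical part of our list. Salamanca-Riba \cite{SR97} handled $Sp(p,q)$ at strongly regular infinitesimal character. More recently, the FPP theorem of Davis and Mason-Brown \cite{DM24} has bounded the unitary dual from above, and the unitarity of Arthur packets \cite{AIMV} has bounded it from below. To our knowledge, the unitary Langlands quotients of the minimal principal series of $Sp(n,2)$ had not been determined.

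\medskip
Our strategy is the one developed for unitary groups in \cite{W22,WZ24}, which goes back to the basic cases of \cite{KS83}. One cuts the parameter into \emph{fundamental} pieces and finds $K$-types certifying non-unitarity for each piece. Bottom-layer arguments then carry these certificates to the whole group.

The new work concerns the piece that lives on a group $Sp(N+1,2)$. We show that its non-unitarity is always detected on a $K$-type whose $Sp(N+1)$-part is trivial or a fundamental representation. This is what the bottom layer requires. The proof rests on four quadratic inequalities (Lemma \ref{lem-ineq}). Several features of the answer have no counterpart for $U(n,2)$: one reducibility line is missing from each diagonal family, and there are whole segments and rows of points of unitarity outside the fundamental rectangle.

\medskip
Section \ref{sec-prelim} sets up the parameters and the reduction to fundamental pieces. Section \ref{sec-one} recovers, in our coordinates, the known results for parameters with one continuous coordinate (Theorem \ref{thm-one}). Section \ref{sec-two} treats those with two (Theorems \ref{thm-fund} and \ref{thm-main}). These three theorems form the classification.

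\section{Preliminaries}\label{sec-prelim}
Let $G=Sp(n,2)$ and $K=Sp(n)\times Sp(2)$. A $K$-type is written $(\kappa|\mu)$, with trailing zeros of $\kappa$ omitted. We call the entries of $\kappa$ \emph{top} coordinates and those of $\mu$ \emph{bottom} coordinates. The symbols $\times$ and $\rtimes$ denote normalized parabolic induction.

By \cite[Theorem 16.10]{K86}, the classification reduces to real infinitesimal character for $G$ and its Levi subgroups. The proper Levi subgroups have semisimple real rank at most one, so their unitary duals are known. Tempered modules are unitary. It therefore suffices to consider non-tempered modules of $G$ with real infinitesimal character.

\subsection{Arcs and irreducible modules}
For $c\in\hf\Z_{>0}$ and $\nu\in\mathbb R$, let $\delta(c,\nu)$ be the representation of $GL(1,\HH)=Sp(1)\times\mathbb R_{>0}$ given by the irreducible $2c$-dimensional representation and the character $r\mapsto r^{2\nu}$. Its infinitesimal character is $(\nu+c,\nu-c)$. When $\nu\ge0$ we call $(c,\nu)$ an {\bf arc} with centre $c$, and put
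\[a=2c,\qquad x=c+\nu,\qquad y=c-\nu .\]

For a finite set $S$ of positive integers, let $\tau_S$ be the representation of $Sp(|S|)$ with infinitesimal character $S$. We picture $S$ as a set of plus signs on the real line. A discrete series or limit of discrete series $\tau_{S,t^*}$ of $Sp(|S|,1)$ has Harish-Chandra parameter $(S|t)$, with $t$ a positive integer. We picture $t$ as a minus sign at $t^*$. Here $t^*=t$ if $t\notin S$, while $t^*=t\pm\frac14$ records the Weyl chamber if $t\in S$.

The module $\delta(c,0)\rtimes\tau_S$ is irreducible unless $c\in\Z\setminus S$, in which case it is a sum of two limits of discrete series. So the modules we must consider are the Langlands quotients $J$ of
\begin{itemize}
\item[(I)] $\delta(c,\nu)\rtimes\tau_{S,t^*}$, with $|S|=n-1$ and $\nu>0$;
\item[(II)] $\delta(c_1,\nu_1)\times\delta(c_2,\nu_2)\rtimes\tau_S$, with $|S|=n-2$ and $\nu_1,\nu_2\ge0$ not both zero, where $\nu_i>0$ if $c_i\in\Z\setminus S$.
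\end{itemize}
In (II), the arc with the larger $\nu$ is placed first when inducing. All these modules are Hermitian, and we take the form to be positive on a lowest $K$-type. The arcs and signs are the {\bf datum} of $J$.

\subsection{Bottom-layer $K$-types and the good range}
List the signs and arcs in decreasing order of position. Cut the list into consecutive blocks, never separating an arc from anything within $\frac14$ of its centre. Counting an arc as one plus and one minus, we get a $\theta$-stable parabolic subalgebra $\fq=\mathfrak l+\fu$ with
\[L=\textstyle\prod_i U(p_i,q_i)\times Sp(p_0,q_0).\]
The last factor belongs to the lowest block, which may be empty. The blocks are the datum of an irreducible module $J_L$. As in \cite{WZ24} we suppress the shift by $\rho(\fu)$, so $J_L$ and $J$ have the same infinitesimal character $\Lambda$.

Suppose that $P$ pluses and $Q$ minuses lie below the block $U(p_i,q_i)$. Given an $(L\cap K)$-type, add
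\begin{equation}\label{eq-shift}
Q-P+\tfrac{q_i-p_i-1}{2}\qquad\text{and}\qquad P-Q+\tfrac{p_i-q_i-1}{2}
\end{equation}
to the top and bottom coordinates of this block respectively, and leave the $Sp$ block unchanged. This is the shift by $\rho(\fu\cap\mathfrak p)-\rho(\fu\cap\mathfrak k)$. The type is {\bf bottom layer} if the result is dominant for $K$.

Write $\mathcal L_\fq$ for cohomological induction in degree $\dim(\fu\cap\mathfrak k)$. We use the following standard facts; see \cite{SV80,V81,V84} and \cite[Chapters V, VIII, IX, XI]{KV95}.

\begin{theorem}\label{thm-coh}
\mbox{}
\begin{itemize}
\item[(a)] $J$ is a constituent of $\mathcal L_\fq(J_L)$, and their lowest $K$-types come from those of $J_L$ by \eqref{eq-shift}. A bottom-layer type has the same multiplicity and signature in $J$ as in $J_L$.
\item[(b)] If $\langle\Lambda,\alpha^\vee\rangle$ is not a negative integer for any $\alpha\in\Delta(\fu)$, then $J=\mathcal L_\fq(J_L)$ and the other degrees vanish. The $K$-types of $J$ are then determined by those of $J_L$ through Blattner's formula.
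\item[(c)] If $\langle\Lambda,\alpha^\vee\rangle\ge0$ for all $\alpha\in\Delta(\fu)$ (the weakly good range) and $J_L$ is unitary, then $J$ is unitary.
\item[(d)] In the weakly fair range, $A_\fq(\lambda)$ is unitary or zero, and the other degrees vanish.
\end{itemize}
\end{theorem}

For $L=U(1)^j\times Sp(p_0,q_0)$, the weakly fair condition says that the coordinates of $\Lambda$ on the circle factors are weakly decreasing and non-negative.

We also use the usual \emph{deformation principle}. Suppose that the standard module has a unique lowest $K$-type, so that the form varies continuously with $\nu$. If the $K$-multiplicities of $J$ are constant along a path, then so is the signature. Moreover, unitarity is a closed condition on $\nu$.

\subsection{Fundamental pieces}
\begin{definition}
Consider an arc with centre $c\neq t$. An integer $m$ is {\bf good} if $|m|\in S\cup\{0\}$ and neither of $\pm t^*$ lies between $m$ and $c$. (Conditions on $t$ are void when there is no minus sign.) Let $\ell\le c$ and $N\ge c$ be the nearest integers that are not good.

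If $c\in\Z\setminus S$, then $\ell=N=c$ and the arc is {\bf degenerate}. Otherwise the interval $(\ell,N)$ is the {\bf string} of the arc. It is of {\bf type A} if $\ell\ge0$. In the remaining case $\ell=-N$, and it is of {\bf type C}.
\end{definition}

A string, with the plus signs and the $r$ arcs in it, forms a block which is fundamental in the sense of \cite{W22,WZ24}. Vogan's algorithm gives its unique lowest $K$-type:
\begin{itemize}
\item In type A the group is $U(N-\ell-1+r,r)$. The top coordinates all equal $\frac{\ell+N}2$, and the bottom ones are $a_i-\frac{\ell+N}2$.
\item In type C the group is $Sp(N-1+r,r)$. The top coordinates are $0$, and the bottom ones are $a_i-1$.
\end{itemize}
When every arc has a string, the {\bf standard cut} has these blocks, and each other sign is a block by itself. Put
\[h(z)=\#\{m\in\Z\setminus S: 0<m<z\}+\begin{cases}1&\text{if } t^*<z,\\0&\text{otherwise.}\end{cases}\]
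By \eqref{eq-shift}, the lowest $K$-type of $J$ then has the coordinates
\begin{equation}\label{eq-lkt}
\text{top: } h(s)\ (s\in S),\ h(c_i);\qquad \text{bottom: } a_i-1-h(c_i),\ \ t-1+\#\{s\in S:s<t^*\}.
\end{equation}
We label two arcs so that $c_1\ge c_2$.

\begin{lemma}\label{lem-room}
Take the standard cut. Consider an $(L\cap K)$-type that differs from the lowest one in a single string, and whose top coordinates differ from the lowest ones by at most $1$. It is bottom layer in the following cases.
\begin{itemize}
\item[(a)] The string contains two arcs, and either it is of type C or the last bottom coordinate is lowered by at most $a_2-1-\ell$.
\item[(b)] The string contains one arc, whose bottom coordinate changes by at most $1$. Here we exclude lowering it when $c-\hf=\ell=t$, and raising it when $c+\hf=N=t$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $h$ is constant on the plus signs and arcs of a string. It increases by at least $1$ across each end, since an end is either missing from $S$ or cut off by the minus sign. Also $h\ge1$ on a string of type A. So the top coordinates stay dominant.

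If no minus sign lies below a string of type A, then $h\le\ell$ on it. The bottom coordinate of an arc in it is then at least $a-1-\ell\ge\ell\ge1$. This proves (a).

For (b), it remains to compare the two bottom coordinates. For arcs in different strings we have $h(c_1)-h(c_2)\le\ell_1-N_2+1\le c_1-c_2$, so they differ by at least $1$. For an arc and a minus sign, \eqref{eq-lkt} shows that they differ by at least
\[(c-\ell)+(c-t)-1\quad\text{if } t^*<c,\qquad\qquad (N-c)+(t-c)-1\quad\text{if } t^*>c.\]
These integers are positive outside the excluded cases.
\end{proof}

\section{Modules with one arc}\label{sec-one}
\subsection{Intertwining operators in rank one}\label{subsec-cone}
Let $C(s)$ be the space of functions on the light cone of $O(4n,4q)$ that are homogeneous of degree $-s-(2n+2q-1)$. Its $K$-types are the products $\mathcal H^i\otimes\mathcal H^j$ of spherical harmonics. Put $A=i+2n-1$ and $B=j+2q-1$. By \cite{HT93}, on passing from $(A,B)$ to $(A+\e,B+\e')$, with $\e,\e'=\pm1$, the invariant form is multiplied by
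\begin{equation}\label{eq-cone}
\frac{\e A+\e'B+1-s}{\e A+\e'B+1+s}.
\end{equation}
In particular, the following sets of $K$-types carry unitary subquotients:
\begin{itemize}
\item[(U1)] all those with $A-B$ even, if $0\le s<1$;
\item[(U2)] those with $A-B\in s+1+2\Z_{\ge0}$, or those with $B-A\in s+1+2\Z_{\ge0}$, if $s\in\Z_{\ge0}$;
\item[(U3)] those with $A=B$, if $s=1$.
\end{itemize}
The unit quaternions act on the cone and commute with $Sp(n,q)$. The multiplicity space of their $a$-dimensional representation in $C(2\nu)$ is the module $\delta(c,\nu)\rtimes\triv$ of $Sp(n,q)$.

Now consider a string of type C with one arc, so that the group is $Sp(N,1)$. Put
\[\xi=\frac{N-x}{N-y},\qquad \eta=\frac{y-\ell}{x-\ell}.\]
Both denominators are positive. By \eqref{eq-cone}, the normalized intertwining operator $\beta$ acts by
\begin{equation}\label{eq-beta}
1\text{ on }(0|a-1),\qquad \xi\text{ on }(1|a-2),\qquad\eta\text{ on }(1|a),\qquad \xi\eta\text{ on }(1,1|a-1),
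\end{equation}
whenever these $K$-types exist. In type A, $\beta$ acts by $\xi$ on the $K$-type obtained from the lowest one by raising the first top coordinate and lowering the bottom one. It acts by $\eta$ when the last top coordinate is lowered and the bottom one is raised \cite[\S3.1]{WZ24}.

In both types the standard module is irreducible and unitary for $\ell<y$ and $x<N$. For $Sp(1,1)$ and $c=\hf$, only $i=j$ occurs, and this range extends to $x<2$. For $c=\hf$ and $x=N+1$, the Langlands quotient is the trivial module.

\subsection{Parallelograms}
A degenerate arc with $\nu>0$ which forms a block by itself gives a module of $U(1,1)$ with two lowest $K$-types of opposite signs. By Theorem \ref{thm-coh}(a), $J$ is then not unitary.

\begin{proposition}\label{prop-par}
Suppose the datum contains two degenerate arcs with the same centre $c$. Then $J$ is unitary if and only if $\nu_1+\nu_2\le1$. The same holds in case (I) with $c=t\in S$, if we put $(\nu_1,\nu_2)=(\nu,0)$.
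\end{proposition}
\begin{proof}
The entries at $c$ form a $U(2,2)$ block. By \cite{KS82}, as stated in \cite[Proposition 4.3]{WZ24}, its module is unitary if and only if $\nu_1+\nu_2\le1$. Otherwise its form is indefinite on the lowest $K$-types together with $(c+\hf,c-\hf|c+\hf,c-\hf)$.

After the shift \eqref{eq-shift}, the top entries of this type are $c-P$ and $c-1-P$. The other top coordinates are $\ge c-P$ above the block and $\le c-1-P$ below it. So the type is bottom layer. If $\nu_1+\nu_2\le1$, the induction is weakly good.
\end{proof}

\subsection{General case}
\begin{definition}
An arc is {\bf allowed} if one of the following holds:
\begin{itemize}
\item $\ell\le y$ and $x\le N$;
\item $c=\hf$ and $x=N+1$;
\item $c=\hf$, $N=1$ and $x\le2$.
\end{itemize}
\end{definition}

The next theorem is contained in \cite{Ba81,BK86}. We prove it because the same argument is needed for two arcs.

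\begin{theorem}\label{thm-one}
Let $J$ be of the form (I), or let it be the Langlands quotient of $\delta(c,\nu)\rtimes\tau_S$ for $Sp(n-1,1)$, with $\nu>0$.
\begin{itemize}
\item[(a)] If $c=t$, then $J$ is unitary if and only if $\nu\le1$.
\item[(b)] If $c=\hf$ and $t^*\le1$, then $J$ is unitary if and only if $x\le2$ or $x=3$.
\item[(c)] In all other cases, $J$ is unitary if and only if the arc is allowed.
\end{itemize}
\end{theorem}
\begin{proof}
(c) Degenerate arcs were treated above, so take the standard cut. Suppose the arc is not allowed.

If $c>\hf$, then the scalar $\xi$ or $\eta$ belonging to the end of the string nearer to $c$ is negative. In a tie both are negative. In the cases excluded in Lemma \ref{lem-room}(b), $t$ is a nearest end, and the $K$-type belonging to that end is bottom layer. If $c=\hf$, we use $(1|1)$ when $x>N+1$, and $(1,1|0)$ when $2\le N<x<N+1$. In each case the lemma shows that $J$ is not unitary.

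Conversely, let $\nu$ vary in the range where the standard module of the block is irreducible and unitary by Section \ref{subsec-cone}. The signs outside the block lie at integers $\le\ell+1$ or $\ge N-1$, and at integers $\ge2$ if $N=1$. Hence $\langle\Lambda,\alpha^\vee\rangle>-1$ on $\Delta(\fu)$. By Theorem \ref{thm-coh}(b) we may deform to the tempered point $\nu=0$. The endpoint follows by closure. If $c=\hf$ and $x=N+1$, then $J_L$ is a unitary character in the weakly fair range.

(b) The arc and the minus sign form a spherical block for $Sp(1,2)\cong Sp(2,1)$. Repeat the argument for (c) with $N=2$, exchanging top and bottom. The certificates are bottom layer because $h(s)\ge1$ for all $s\in S$.

(a) If $t\in S$, this is Proposition \ref{prop-par}. If $t\notin S$, the arc and the minus sign form a $U(1,2)$ block. It is unitary and weakly good for $\nu\le1$. For $\nu>1$ it is negative on the type obtained by raising the first bottom coordinate and lowering the top one. That top coordinate becomes $t-1-P\ge0$, and those below it are $\le t-1-P$. So this type is bottom layer.
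\end{proof}

\section{Unitary dual of $Sp(n,2)$}\label{sec-two}
\subsection{Fundamental cases}
We now consider two arcs, with $c_1\ge c_2$. If $c_1=c_2$, a condition is said to hold when it holds for one of the two labellings. Put
\[u=\nu_1+\nu_2-(c_1-c_2)=x_2-y_1,\qquad v=|\nu_1-\nu_2|-(c_1-c_2),\]
\[R^-=\{1,\dots,a_2-1\},\qquad R^+=\{a_2+1,a_2+2,\dots\}.\]
Then $v\le u$, and $v=x_2-x_1$ when $\nu_2\ge\nu_1$. Consider the condition
\begin{equation}\tag{R}
\text{each of the sets $R^-$, $R^+$ either contains $v$ or is disjoint from the open interval $(v,u)$.}
\end{equation}

\begin{theorem}\label{thm-fund}
Suppose both arcs lie in the string $(\ell,N)$. The module of this block is unitary if and only if {\rm(R)} holds together with one of the following:
\begin{enumerate}
\item $\ell\le y_i$ and $x_i\le N$ for $i=1,2$ (the fundamental rectangle);
\item $(x_1,x_2)=(N,N+1)$, and either $y_2\ge\ell$ or $c_1=c_2=\frac{\ell+N}2$;
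\item $(y_1,y_2)=(\ell-1,\ell)$ and $x_1\le N$;
\item $c_2=\hf$, $x_1\le N$ and $x_2=N+1$;
\item $c_2=\hf$, $c_1=N-\hf$ and $x_1=N\le x_2\le N+1$;
\item $c_2=\hf$ and $(x_1,x_2)=(N,N+2)$;
\item $c_1=c_2=\hf$ and $(x_1,x_2)=(N+1,N+3)$;
\item $c_1=c_2=\hf$, $N\le2$, $x_1\le x_2\le3$, and $u=2$ or $v=2$;
\item $c_1=c_2=\hf$, $N=1$ and $x_1,x_2\le2$.
\end{enumerate}
Otherwise its form is negative on a $K$-type satisfying the hypotheses of Lemma \ref{lem-room}(a).
\end{theorem}

Item (3) occurs only in type A, and items (4)--(9) only in type C.

\begin{example}
Take the spherical series of $Sp(5,2)$, so that $N=4$, with $0\le\nu_1\le\nu_2$. The unitary points with $\nu_2\le\frac72$ are those in
\begin{itemize}
\item the triangle $\nu_1+\nu_2\le2$;
\item the triangles $k\le\nu_2-\nu_1$, $\nu_1+\nu_2\le k+1$, for $k=2,3$;
\item the lines $\nu_2-\nu_1=2$ and $\nu_2-\nu_1=3$.
\end{itemize}
Beyond the rectangle there are the segment $\nu_2=\frac92$, $\nu_1\le\hf$, and the points $(\frac32,\frac92)$, $(\frac52,\frac92)$, $(\frac72,\frac{11}2)$, $(\frac92,\frac{13}2)$. The last point is the trivial module.
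\end{example}

In type A, the classification in Theorem \ref{thm-fund} is due to Knapp and Speh; see \cite[Theorem 4.1]{WZ24}, and \cite{KS82} for $U(2,2)$. There $R^-$ is replaced by all positive integers and $R^+$ is absent. This makes no difference: $u\le a_2-2\ell$ in (1), while $v=1$ and $u\le a_2$ in (2) and (3). We check the assertion about certificates in type A at the end of Section \ref{subsec-non}.

Apart from that check, until Section \ref{subsec-gen} we work in type C, so the group is $Sp(N+1,2)$ and $\tau_S$ is trivial.

\subsection{Intertwining operators}\label{subsec-int}
Put $\delta_i=\delta(c_i,\nu_i)$ and $\mu=(a_1-1,a_2-1)$, and let $\e_1,\e_2$ be the standard basis of weights of $Sp(2)$. Let $\sigma$ be the representation of $Sp(1)\times Sp(1)$ with dimensions $a_1,a_2$. The multiplicity space of a $K$-type is the multiplicity space of $\sigma$ in its $Sp(N-1)$-fixed vectors. For $\nu_2\ge\nu_1$, the form on it is given by
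\[\iota=\beta_1\,\alpha(\nu_1+\nu_2)\,\beta_2\,\alpha(\nu_2-\nu_1).\]
For $\nu_1\ge\nu_2$, exchange the indices. Here $\beta_i$ is induced from the operator \eqref{eq-beta} for the $i$-th arc. The operator $\alpha(s)$ is induced from $GL(2,\HH)$, and exchanges two factors whose exponents differ by $s$. All four operators are normalized to be the identity on $(0|\mu)$. We identify the two orders of the arcs by the permutation matrix in the diagonal subgroup $Sp(2)=K\cap GL(2,\HH)$.

Recall that the $Sp(2)$-type $(m_1,m_2)$ contains the $Sp(1)\times Sp(1)$-type with highest weight $(i,j)$ exactly when
\[|i-j|\le m_1-m_2\le i+j\le m_1+m_2,\qquad i+j\equiv m_1+m_2\pmod 2,\]
and then with multiplicity one. So the $Sp(2)$-types of $\delta_1\times\delta_2$ are
\[\mu(i,j)=\mu+i(\e_1-\e_2)+j(\e_1+\e_2),\qquad 0\le i\le a_2-1,\quad j\ge0.\]
Since $GL(2,\HH)\cong Spin(5,1)\times\mathbb R_{>0}$, the known formula for $Spin(5,1)$ applies (see \cite{BOO96}). It says that $\alpha(s)$ acts on $\mu(i,j)$ by
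\begin{equation}\label{eq-alpha}
\prod_k\frac{s-(c_1-c_2)-k}{s+(c_1-c_2)+k},\qquad k\in\{1,\dots,i\}\cup\{a_2+1,\dots,a_2+j\}.
\end{equation}
On $(0|\mu(i,j))$ the $\beta_i$ are trivial, so the form has the sign of $\prod_k(u-k)(v-k)$. Thus \emph{condition {\rm(R)} says exactly that the form is positive semidefinite on the $Sp(N+1)$-fixed vectors.}

\medskip
Next we consider the $K$-types $(1^j|W)$. Let $V=V_1\oplus V_2$ be the standard representation of $Sp(2)\supset Sp(1)\times Sp(1)$. The restriction of $(1^j)$ to $Sp(1)\times Sp(N)$ is $(1^j)+\mathbb C^2\otimes(1^{j-1})+(1^{j-2})$. Its $Sp(N-1)$-fixed vectors form $V$ for $j=1$. If $N\ge2$, they form $\wedge^2V$ for $j=2$ and $V$ for $j=3$.

So for $j=1,3$, the operator $\beta_i$ acts on $V_i\otimes W$ by $\xi_i$ or $\eta_i$, according as the $i$-th $Sp(1)$-weight in $W$ is $a_i-2$ or $a_i$. On the other summand it acts by $1$ if $j=1$, and by $\xi_i\eta_i$ if $j=3$.

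The following $K$-types have multiplicity one. Their multiplicity spaces lie in the diagonal type $\mu$, where $\alpha$ is trivial.
\begin{equation}\label{eq-one}
\begin{array}{l|l|l}
K\text{-type}&\text{occurs when}&\text{scalar}\\ \hline
(1|\mu-\e_1)&a_1>a_2&\xi_1\\
(1,1|\mu-\e_1-\e_2)&a_2\ge2&\xi_1\xi_2\\
(1,1,1|\mu-\e_1)&a_1>a_2&\xi_1\xi_2\eta_2
\end{array}
\end{equation}

The $K$-types in the next table have multiplicity two, with an orthonormal basis $b_i\in V_i\otimes W$. The operator $\beta_i/d_i$ multiplies $b_i$ by $\frac{z_i-\nu_i}{z_i+\nu_i}$ and fixes the other basis vector. The operator $\alpha(s)$ fixes a unit vector $e_0$ of diagonal type $\mu$, and acts by $\frac{s-g}{s+g}$ on $e_0^\perp$.
\begin{equation}\label{eq-two}
\begin{array}{l|l|c|c|c|c}
K\text{-type}&\text{case}&z_1&z_2&g&d_i\\ \hline
(1|\mu-\e_2)&a_2\ge2&N-c_1&N-c_2&c_1-c_2+1&1\\
(1|\mu+\e_2)&a_1>a_2=1&N-c_1&N+\hf&c_1+\frac32&1\\
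(1,1,1|\mu+\e_2)&a_1>a_2=1&-N-c_1&-N+\hf&c_1+\frac32&\xi_i\eta_i\\
(1|1,0)&a_1=a_2=1&N+\hf&N+\hf&2&1
\end{array}
\end{equation}
In particular, $\det\iota$ has the sign of
\begin{equation}\label{eq-det}
\xi_1\eta_2(u-2)(v-2),\qquad \eta_1\eta_2(u-2)(v-2),\qquad \xi_1\eta_1\xi_2\eta_2(u-2)(v-2)
\end{equation}
on the second type in \eqref{eq-two}, on the fourth, and on $(1,1|0)$ respectively. For the last of these we assume $a_1=a_2=1$ and $N\ge2$. Its multiplicity space then consists of the diagonal types $(0,0)$ and $(1,1)$, and $\beta_i$ has eigenvalues $1$ and $\xi_i\eta_i$ on it.

\begin{lemma}\label{lem-ineq}
Let $\nu_2\ge\nu_1$. Positive semidefiniteness on the four $K$-types in \eqref{eq-two} implies, respectively,
\begin{align}
(N-x_1)(N-y_1)+(a_1-a_2+1)(N+1-x_2)(N+1-y_2)&\ge0,\label{P1}\\
(N-x_1)(N-y_1)+(a_1+2)(N+2-x_2)(N+2-y_2)&\ge0,\label{P2}\\
\xi_1\eta_1\xi_2\eta_2\big[(N+x_1)(N+y_1)+(a_1+2)(N-2+x_2)(N-2+y_2)\big]&\ge0,\label{P3}\\
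(N+1-x_1)(N+1-y_1)+(N+3-x_2)(N+3-y_2)&\ge0.\label{P4}
\end{align}
\end{lemma}
\begin{proof}
Write $e_0=\gamma_1b_1+\gamma_2b_2$ with $\gamma_i\ge0$. Consider the Casimir operator of the diagonal $Sp(2)$ on $V\otimes W$, normalized as $|\cdot+\rho|^2-|\rho|^2$. Its eigenvalue on $e_0^\perp$ exceeds that on $e_0$ by $4g$.

Its diagonal entries in the basis $b_i$ involve only $Sp(1)\times Sp(1)$, because the remaining root vectors exchange $V_1$ and $V_2$. Up to a common constant, the $i$-th entry is $2a_i$ or $-2a_i$, according as the $i$-th weight in $W$ is $a_i-2$ or $a_i$. In every row of \eqref{eq-two} this equals $-4z_i$, again up to a common constant. Comparing the two descriptions gives $g(\gamma_1^2-\gamma_2^2)=z_1-z_2$. Hence
\begin{equation}\label{eq-angle}
2g\gamma_1^2=g+z_1-z_2,\qquad 2g\gamma_2^2=g+z_2-z_1 .
\end{equation}

Put
\begin{align*}
T(\nu_1,\nu_2)&=\gamma_1(z_1+\nu_1)b_1+\gamma_2(z_1+g+\nu_2)b_2,\\
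T'(\nu_1,\nu_2)&=\gamma_1(z_2+g+\nu_1)b_1+\gamma_2(z_2+\nu_2)b_2 .
\end{align*}
By \eqref{eq-angle}, $T$ and $T'$ have the same component along $e_0$. Their components along $\gamma_2b_1-\gamma_1b_2$ are $\gamma_1\gamma_2(\nu_1-\nu_2-g)$ and $\gamma_1\gamma_2(\nu_1-\nu_2+g)$. So the four factors of $\iota$ act in turn by
\[T(\nu_1,\nu_2)\mapsto T'(\nu_1,\nu_2)\mapsto d_2T'(\nu_1,-\nu_2)\mapsto d_2T(\nu_1,-\nu_2)\mapsto d_1d_2T(-\nu_1,-\nu_2).\]
Therefore
\[\langle\iota T,T\rangle=d_1d_2\big[\gamma_1^2(z_1^2-\nu_1^2)+\gamma_2^2((z_1+g)^2-\nu_2^2)\big].\]
Substituting \eqref{eq-angle} and the entries of \eqref{eq-two} gives the four inequalities.
\end{proof}

Two spherical lines need a separate calculation, for which we use the spectrum generating method of \cite{BOO96}.

\begin{lemma}\label{lem-deg}
Let $c_1=c_2=\hf$ and $\nu_2\ge\nu_1$, and suppose $u=2$ or $v=2$.
\begin{itemize}
\item[(a)] If $x_2\le\max(N,3)$, then $J$ is unitary. On the range $x_2<\max(N,3)$, its $K$-types are constant.
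\item[(b)] If $x_2>\max(N,3)$ and $x_2\notin\{N+1,N+2,N+3\}$, then the form is negative on a $K$-type $(1^i|W)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $r=x_2-\frac32\ge0$. Then $J$ is the spherical constituent of the module $D(r)$ induced from the character of $GL(2,\HH)$ with infinitesimal character $(r+\frac32,\dots,r-\frac32)$.

Realize $D(r)$ on the polynomial functions on $Sp(N+1)/Sp(N-1)$, the manifold of quaternionic $(N+1)\times2$ matrices $Z$ with $Z^*Z=1$. The $Sp(N+1)$-types that occur are the partitions $\lambda$ with at most $\min(4,N+1)$ rows. An element $X$ of $\mathfrak p$ acts with vector field $X-ZX^*Z$. This is the gradient of $\omega=\operatorname{Re}\operatorname{tr}X^*Z$ for the metric whose Laplacian is the Casimir operator $\Omega$ of $Sp(N+1)$. So $X$ acts by a fixed multiple of $2r\omega+[\Omega,\omega]$. The coefficient of $r$ is fixed by the fact that the constants form a submodule at $r=-N-\frac32$.

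Multiplication by $\omega$ adds or removes one box of $\lambda$, and adding the box $(i,j)$ raises $\Omega$ by $2(N+\frac32+j-i)>0$. Hence $D(r)$ is generated by the constants, and it has the invariant form given on the $\lambda$-isotypic part by
\[\prod_{(i,j)\in\lambda}\frac{N+3+j-i-x_2}{N+j-i+x_2}.\]
So $J$ is the quotient of $D(r)$ by the radical of this form. The denominators are positive and the smallest numerator is $\max(N,3)-x_2$. This gives (a). Taking $\lambda=(1^i)$ gives (b).
\end{proof}

\subsection{Non-unitarity}\label{subsec-non}
Assume that the form is positive semidefinite on all $K$-types $(1^j|W)$, $j\ge0$. Then (R) holds. Suppose that (1) fails. Since $x_i\le N$ implies $y_i\ge-N$, some $x_i$ exceeds $N$. If $c_1>c_2$, then $x_1\le N$ by \eqref{eq-one}. If $c_1=c_2$, we label the arcs so that $x_1\le x_2$. In both cases $x_2>N$ and $\nu_2\ge\nu_1$.

\medskip
\noindent\fbox{\bf Case 1: $a_2\ge2$.}
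By \eqref{eq-one}, $\xi_1\xi_2\ge0$, so $x_1\ge N$. Then $y_1\le a_1-N\le N-1$, so $u>1$. Since $1\in R^-$, condition (R) gives $v\ge1$, that is, $x_2\ge x_1+1$. Both terms of \eqref{P1} are now $\le0$. Hence $(x_1,x_2)=(N,N+1)$, which is (2).

\medskip
\noindent\fbox{\bf Case 2: $a_1>a_2=1$.}
First let $x_1=N$. By \eqref{P2}, $x_2\le N+2$, and equality is (6). If $x_2<N+2$, then $v<2$, so (R) gives $x_2\le y_1+2$. As $y_1$ is an integer $\le N-1$ and $x_2>N$, we get $y_1=N-1$ and $x_2\le N+1$. This is (5).

Now let $x_1<N$. By \eqref{eq-one}, $\xi_2\eta_2\ge0$, so $x_2\ge N+1$, and equality is (4). Suppose $x_2>N+1$. Then $\xi_1\eta_2<0$, whereas (R) gives $(u-2)(v-2)\ge0$. So \eqref{eq-det} forces $u=2$ or $v=2$. Thus $x_2=z+2$ with $z\in\{x_1,y_1\}$ and $z>N-1$. The bracket in \eqref{P3} then equals
\[(a_1+3)(N+z)(N-2-z)<0,\]
while $\xi_1\eta_1\xi_2\eta_2>0$. This is a contradiction.

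\medskip
\noindent\fbox{\bf Case 3: $a_1=a_2=1$.}
If $u=2$ or $v=2$, Lemma \ref{lem-deg}(b) leaves only (4), (6), (7) and (8). Otherwise (R) gives $u<2$ or $v>2$, so $(u-2)(v-2)>0$.

If $u<2$, then $x_1<\frac32$ and $x_2<\frac52$, so $N\le2$. For $N=2$ the third determinant in \eqref{eq-det} is negative. For $N=1$ the second one gives $x_2\le2$, which is (9).

Let $v>2$, so that $x_2>x_1+2$. If $x_2<N+1$, then $N\ge2$ and $x_1<N$, and the third determinant is negative. If $x_2=N+1$, we are in (4). If $x_2>N+1$, the second determinant gives $x_1\ge N+1$. Then $x_2>N+3$, contradicting \eqref{P4}.

\medskip
\noindent{\bf Certificates in type A.}
Section \ref{subsec-int} applies to $U(k,2)$, with $V=\mathbb C^2$ and $GL(2,\mathbb C)$ in place of $GL(2,\HH)$. The diagonal types are $\mu(i,0)$ for all $i\ge0$, where $\mu$ is the bottom part of the lowest $K$-type. Formula \eqref{eq-alpha}, the first two rows of \eqref{eq-one}, the first row of \eqref{eq-two} and the proof of \eqref{P1} are unchanged.

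So Case 1 shows that if some $x_i>N$, then $(x_1,x_2)=(N,N+1)$. Passing to the contragredient, if some $y_i<\ell$, then $(y_1,y_2)=(\ell-1,\ell)$. Both can happen only if $c_1=c_2=\frac{\ell+N}2$. This leaves (1), (2) and (3), and each $K$-type used changes every coordinate by at most $1\le a_2-1-\ell$. In (1), a failure of (R) is seen on a type $\mu(i,0)$ with the top coordinates unchanged and $i<u\le a_2-2\ell$. All these certificates satisfy Lemma \ref{lem-room}(a).

\subsection{Unitarity}\label{subsec-unit}
Assume (R). Item (7) is the trivial module and item (8) is Lemma \ref{lem-deg}(a). In item (9), condition (R) reads $u\le2$. All four factors of $\iota$ are invertible when $u<2$ and $x_i<2$, so we may deform to $\nu=0$.

\medskip
\noindent\fbox{\bf Item (1).}
If $\nu_1\nu_2=0$, then $J$ is a constituent of a module unitarily induced from a unitary module of $Sp(N,1)$. Otherwise replace each $\nu_i$ by $\nu_i-\epsilon$, with $0<\epsilon\le\min\nu_i$. This fixes $v$, and replaces $u$ by some $u'$ with $v\le u'<u$. Let $Z$ be the Langlands quotient for $GL(2,\HH)$, that is, the image of $\alpha(|\nu_1-\nu_2|)$. Its $Sp(2)$-types do not depend on $\epsilon$. We claim that the surjection $Z\rtimes\triv\to J$ is injective.

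Let $Y$ be a constituent of its kernel. All coordinates of the infinitesimal character of $Y$ are now less than $N$ in absolute value. If the datum of $Y$ has $r\le2$ arcs, then its plus signs are $N+1-r$ distinct positive integers less than $N$. So $r=2$, the plus signs are $1,\dots,N-1$, and both centres are less than $N$. By \eqref{eq-lkt}, $Y$ has a nonzero $Sp(N+1)$-fixed vector.

By \eqref{eq-alpha}, $Z$ therefore has a type $\mu(i,j)$ for which $u'$ is one of the indices $k$. By (R), $v$ lies in the same set $R^\pm$ as $u'$. Since $v\le u'$, it is also one of the indices. But then $\mu(i,j)$ does not occur in $Z$. This contradiction proves the claim.

So the signature is constant for $0<\epsilon\le\min\nu_i$. It is positive at $\epsilon=\min\nu_i$, and the case $\epsilon=0$ follows by closure.

\medskip
\noindent\fbox{\bf Item (4).}
Here $\delta_2\rtimes\triv$ has the trivial module of $Sp(N,1)$ as its quotient. So $J$ is the constituent of $\delta_1\rtimes\triv_{Sp(N,1)}$ containing $(0|\mu)$. In Section \ref{subsec-cone}, with $(n,q)=(N+1,2)$, this $K$-type has $A-B=2N-1-a_1$, and $s=2\nu_1$.

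We have $v=N+1-x_1\ge1$ and $u=N+1-y_1$. If $v\in R^+$, then $x_1$ is an integer $\le N-1$. Then $A-B-(s+1)=2(N-1-x_1)$, and (U2) applies. Otherwise (R) says that $(y_1,x_1)$ contains no integer. Then either $\nu_1=0$, and we use unitary induction, or $a_1$ is odd and $\nu_1\le\hf$, and we use (U1) and closure.

\medskip
\noindent\fbox{\bf Item (2).}
By (4) we may assume $a_2\ge2$. Then $v=1$, and (R) reads $u\le a_2+1$, that is, $y_1+y_2\ge-1$. Put
\[\delta'=\delta\big(c_1-c_2+\hf,\ -\tfrac{y_1+y_2}2\big),\qquad \Pi=\delta(\hf,N+\hf)\times\delta'.\]
The two exponents in $\Pi$ differ by $c_1+c_2$. By \eqref{eq-alpha}, the kernel of $\alpha$ on $\Pi$ has lowest $Sp(2)$-type $\mu$. The infinitesimal character of $\Pi$ is $(N+1,N,-y_2,-y_1)$, and there is only one way to pair its entries with differences $a_1$ and $a_2$. So the Langlands quotient of $\delta_2\times\delta_1$ is a constituent of $\Pi$, and $J$ is a constituent of $\Pi\rtimes\triv$.

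The $K$-type $(0|\mu)$ occurs once in $\Pi\rtimes\triv$. It also occurs in $\delta'\rtimes\triv_{Sp(N,1)}$, in degrees $i=0$ and $j=a_1+a_2-2$. The constituents of the latter module are among those of $\Pi\rtimes\triv$, so $J$ is one of them. Here $B-A=y_1+y_2+1$ and $s=|y_1+y_2|$. So (U2) applies if $y_1+y_2\ge0$, and (U3) applies if $y_1+y_2=-1$.

\medskip
\noindent\fbox{\bf Item (6).}
Here $y_1=a_1-N$. Take the Levi subgroup $U(0,1)\times Sp(N+1,1)$ if $y_1\ge0$, and $U(1,0)\times Sp(N,2)$ if $y_1<0$. Let $X$ be the weakly fair $A_\fq(\lambda)$ with coordinate $|y_1|$ on the circle factor.

By \eqref{eq-shift}, the terms in Blattner's formula are $(m|m+a_1-1,0)$, with $m\ge0$ in the first case and $m\ge1-a_1$ in the second. Those with $m<0$ are singular and contribute nothing. So $X$ is unitary with lowest $K$-type $(0|\mu)$. Its irreducible summand containing this $K$-type has the same centres and signs as $J$. Its infinitesimal character is $(N+2,N+1,\dots,1,|y_1|)$. By Section \ref{subsec-non}, the only such unitary parameter is (6). So $J$ is a summand of $X$.

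\medskip
\noindent\fbox{\bf Item (5).}
By (9) we may assume $N\ge2$. Let $J_1$ be the Langlands quotient of $\delta_1\rtimes\triv$ for $Sp(N,1)$. We claim that $J=\delta_2\rtimes J_1$ for $N-1<x_2<N+1$. Item (5) then follows from (1) by deformation and closure.

Use the other reduced expression $\iota=\alpha(\nu_2-\nu_1)\,\beta_2\,\alpha(\nu_1+\nu_2)\,\beta_1$. Since $v\le u<2$, both operators $\alpha$ are invertible. The image of $\beta_1$ is $\delta_2\rtimes J_1$, and $\beta_2$ is invertible unless $x_2=N$.

At $x_2=N$, the kernel of $\beta_2$ is $\delta(c_1,-\hf)\rtimes Y$, where $Y$ is the kernel of the spherical operator for $Sp(N,1)$. The module $Y$ is irreducible \cite{JW77}, and its lowest $K$-type is $(1,1|0)$ by \eqref{eq-cone}. This $K$-type and the infinitesimal character identify it through \eqref{eq-lkt}:
\begin{itemize}
\item For $N=2$, it is the limit of discrete series $\tau_{\{1,2\},3/4}$.
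\item For $N\ge3$, it is the Langlands quotient of $\delta(\hf,N-\frac32)\rtimes\tau_{S'}$, with $S'=\{1,\dots,N\}\setminus\{N-2\}$.
\end{itemize}
In the second case $\delta(c_1,-\hf)\times\delta(\hf,\frac32-N)$ is irreducible by \eqref{eq-alpha}, so its factors can be exchanged. In both cases, then, $\ker\beta_2$ embeds in the dual of a standard module. Every nonzero submodule of it therefore contains the lowest $K$-type of that module. By \eqref{eq-lkt}, this is $(1,1,1|\mu-\e_1)$.

By \eqref{eq-one}, $\beta_1$ vanishes on this $K$-type, since $\xi_1=0$. So it does not occur in $\delta_2\rtimes J_1$. Hence $\ker\beta_2$ meets the image of $\alpha(\nu_1+\nu_2)\beta_1$ trivially, which proves the claim.

This completes the proof of Theorem \ref{thm-fund}. \qed

\subsection{General case}\label{subsec-gen}
\begin{theorem}\label{thm-main}
Let $G=Sp(n,2)$, and let $J$ be of the form (II).
\begin{itemize}
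\item[(a)] If one of the arcs is degenerate, then $J$ is unitary if and only if $c_1=c_2$ and $\nu_1+\nu_2\le1$.
\item[(b)] If the arcs lie in different strings, then $J$ is unitary if and only if both arcs are allowed.
\item[(c)] If the arcs lie in the same string, then $J$ is unitary if and only if {\rm(R)} and one of the conditions (1)--(9) of Theorem \ref{thm-fund} hold.
\end{itemize}
\end{theorem}
\begin{proof}
(a) If $c_1\ne c_2$, a degenerate arc forms a block by itself, so $J$ is not unitary. If $c_1=c_2$, apply Proposition \ref{prop-par}.

For the rest of the proof we take the standard cut. There is no minus sign, so the plus signs outside a string lie at integers $\le\ell-1$ or $\ge N+1$.

(b) If an arc is not allowed, its block has a certificate as in the proof of Theorem \ref{thm-one}. This is bottom layer by Lemma \ref{lem-room}(b).

Suppose both arcs are allowed. Then $y_1\ge\ell_1\ge N_2$. If $x_2\le N_2$, the induction is weakly good. Otherwise $c_2=\hf$ and $x_2\le N_2+1$. Fix $\nu_2$, and let $\nu_1$ vary with $\ell_1<y_1$ and $x_1<N_1$. Then $y_1-x_2>-1$, so Theorem \ref{thm-coh}(b) applies and the $K$-types of $J$ are constant. At $\nu_1=0$, $J$ is a constituent of a module unitarily induced from a module of $Sp(n-1,1)$, which is unitary by Theorem \ref{thm-one}. We conclude by deformation and closure.

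(c) Necessity follows from Theorem \ref{thm-fund}, Lemma \ref{lem-room}(a) and Theorem \ref{thm-coh}(a).

Conversely, suppose the block is unitary. The induction is weakly good if $x_i\le N+1$ for both arcs and, in type A, $y_i\ge\ell-1$. This covers everything except (6), (7), and (8) with $N=1$.

In (6) and (7), the module of the block is a summand of a weakly fair $A_\fq(\lambda)$, whose circle coordinate, if there is one, is less than $N$. By induction in stages, $J$ is a constituent of a weakly fair $A_\fq(\lambda)$ for $G$. So it is unitary.

In (8) with $N=1$, let $x_2$ run over $[\frac32,3)$ along the two lines. The $K$-types of the block are constant by Lemma \ref{lem-deg}(a). Also $s-x_2>-1$ for all $s\in S$, so Theorem \ref{thm-coh}(b) applies. The induction is weakly good at $x_2=\frac32$, and we conclude by deformation and closure.
\end{proof}

\end{document}
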